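# Stability and unique ergodicity for stochastic sandpile and Stefan equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study stochastic porous media equations with additive Wiener noise whose nonlinearity may vanish on an interval. The results cover the Zhang and Bak–Tang–Wiesenfeld models of self-organized criticality and the two-phase Stefan problem, on bounded domains of any dimension. Without noise, these equations have infinitely many invariant measures. We prove that every nonzero noise in a natural regularity class makes the invariant measure unique and mixing. One Brownian motion with a localized, sign-changing profile suffices. Convergence is exponential if the noise is bounded and acts along a nonnegative function, and it can be logarithmically slow otherwise. This extends a one-dimensional theorem of Neuss to all dimensions and removes its non-degeneracy assumption.

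## 1. Introduction

In threshold models of transport, nothing moves until a local quantity exceeds a critical value. The unforced system then has a continuum of rest states and remembers its initial condition. A basic question is which random forces erase this memory.

We consider equations of the form
$$dX_t\in\Delta\beta(X_t)\,dt+B\,dW_t,\qquad X_0=u_0, \tag{1.1}$$
with zero Dirichlet conditions for $\beta(X_t)$. Here $\mathcal O\subset\mathbb R^d$, $d\ge1$, is bounded, open and connected with $C^2$-boundary, $W$ is a cylindrical Wiener process in a separable Hilbert space $U$, and $\beta$ is a maximal monotone graph. The state space is $H=H^{-1}(\mathcal O)$. We call $\beta^{-1}(0)=[r_-,r_+]$ the *plateau*. In the following examples, jumps are filled with vertical segments.

#### Sandpile models

The graphs $\beta(r)=r\,1_{\{|r|>1\}}$ and $\beta(r)=\operatorname{sgn}(r)\,1_{\{|r|>1\}}$ give continuum versions of the Zhang model [Z] and the Bak–Tang–Wiesenfeld (BTW) model [BTW]. See [BGN] for their relation to the lattice dynamics.

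#### Two-phase Stefan problem

With latent heat $L>0$ and conductivities $a_\pm>0$, the enthalpy formulation has $\beta(r)=a_+(r-L)^+-a_-r^-$, see [BDP].

#### Fast diffusion

The graphs $\beta(r)=|r|^m\operatorname{sgn}(r)$, $m\in[0,1)$, have the trivial plateau $\{0\}$.

### Long-time behavior

Let $P_tf(u)=\mathbb E f(X^u_t)$ be the semigroup of (1.1). For fast diffusion, unique ergodicity was proved in [LT, GT] under conditions that tie $m$ to $d$. Those proofs use that all unforced solutions tend to zero, which fails when $r_-<r_+$. For the Stefan problem, invariant measures were constructed in [BDP].

The closest earlier result is due to Neuss [N]. Using the lower bound technique of [KPS], he proved unique ergodicity of the Zhang model for $d=1$, under a positivity condition on the noise. To our knowledge, the question has remained open for the Zhang model with $d\ge2$, for the BTW model, and for the Stefan problem with degenerate noise.

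**Assumption 1.1.** We always assume that

- **(C1)** $0\in\beta(0)$, and $|\eta|\le C(1+|r|)$ for $\eta\in\beta(r)$;
- **(C2)** there are $c_0,R>0$ such that $|\eta|\ge c_0$ for $\eta\in\beta(r)$, $|r|\ge R$;
- **(B1)** $B:U\to L^2(\mathcal O)$ is Hilbert–Schmidt.

The following conditions are imposed only where stated.

- **(C3)** $\beta(r)/r\to a_\pm\in(0,\infty)$ as $r\to\pm\infty$, and there is $\kappa>0$ such that $(\eta-\eta')(r-r')\ge\kappa(r-r')^2$ whenever $\eta\in\beta(r)$, $\eta'\in\beta(r')$ and $|r|\vee|r'|\ge R$.
- **(C4)** $\beta$ is bounded.
- **(B2)** $BW$ is a Wiener process in a separable closed subspace of $L^\infty(\mathcal O)$.

Let $G=(-\Delta)^{-1}$ be the Dirichlet Green operator. Our main result is the following.

**Theorem 1.2.**

(i) *Assume either (C3), or (C4) and (B2). Then $\{P_t\}$ has exactly one invariant probability measure $\mu$ if and only if $B\ne0$ or $r_-=r_+$. In that case $\|X^u_t-X^v_t\|_H\to0$ a.s. for all $u,v\in H$, and $P_t^*\nu\to\mu$ weakly for every probability measure $\nu$ on $H$.*

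(ii) *Assume (B2). Existence, uniqueness and both convergence statements hold for every $\beta$, provided that $r_-=r_+$ or that the range of $B$ contains some $g$ with $Gg\neq0$ a.e.*

(iii) *Assume (B2), that $r_-<r_+$, and that the range of $B$ contains a nonzero $g\ge0$. Then there is $\lambda>0$ such that*
$$\Big|P_tf(u)-\int f\,d\mu\Big|\le C(u)\operatorname{Lip}(f)\,e^{-\lambda t}$$
*for all $u\in L^\infty(\mathcal O)$, $t\ge0$ and bounded Lipschitz $f:H\to\mathbb R$.*

The sign condition in (iii) cannot be dropped: in Proposition 5.2 the convergence is no faster than $(\log t)^{-2}$.

Our Lemma 3.1 is a simple variant of an estimate of Seib, Stannat and Tölle [SST] for the singular $\Phi$-Laplace equation. They express the dissipation between two solutions through the secant slope of the nonlinearity, and control the reciprocal of that slope only in an integrated sense. The result is a state-dependent decay rate, which they combine with a priori bounds of higher order.

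On a plateau the reciprocal slope is infinite, so no integral of it is available. Under (C3), we show that it suffices to make the set where it is large small in measure. A large impulse along any direction of the noise does this, by unique continuation for the equation seen at large amplitude. For the BTW graph the slope vanishes at infinity as well, and we use an extremal pair of solutions and a second unique continuation result. State-dependent rates also give our moment bounds. There, a uniform bound on $GX_t$ replaces the Sobolev embedding that restricts the dimension in [LT, GT, SST].

### Structure of the paper

Section 2 constructs the flow and records comparison principles. Section 3 contains the stability results, Propositions 3.3 and 3.6. Section 4 gives moment estimates and proves Theorem 1.2 (i) and (ii). Section 5 proves part (iii) and treats the examples.

## 2. Preliminary results

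We write $\|u\|_H^2=\langle u,Gu\rangle$, $\|\cdot\|_q$ for the $L^q(\mathcal O)$-norm, and $\varphi=G1$. We use repeatedly that the gradient of a Sobolev function vanishes a.e. on each of its level sets.

### 2.1. Existence and uniqueness of solutions

**Definition 2.1.** Let $u_0\in L^2$ and $\zeta\in L^2(0,T;L^2)$. A *solution* is a pair $u,\eta\in L^2(0,T;L^2)$ such that $\eta\in\beta(u)$ a.e. and $y=u-\zeta$ satisfies $Gy(t)=Gu_0-\int_0^t\eta\,ds$.

Then $y\in C([0,T];H)$. Any two solutions, even for different graphs, satisfy
$$\frac12\frac d{dt}\|y-\tilde y\|_H^2=-\int_{\mathcal O}(\eta-\tilde\eta)(y-\tilde y)\,dx. \tag{2.1}$$
By (C1) we have $\eta^2\le C(1+\eta u)$. Young's inequality therefore gives
$$\frac d{dt}\|y\|_H^2\le-\int_{\mathcal O}\eta u\,dx+C(1+\|\zeta\|_2^2), \tag{2.2}$$
which bounds $\eta$ in $L^2(0,T;L^2)$. For two solutions with the same graph, (2.1) and monotonicity now yield
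$$\sup_{t\le T}\|y-\tilde y\|_H^2\le\|u_0-\tilde u_0\|_H^2+C_K\|\zeta-\tilde\zeta\|_{L^2(0,T;L^2)}. \tag{2.3}$$
Here $K$ bounds $T$, the $H$-norms of the initial data and the $L^2(0,T;L^2)$-norms of the paths.

We recall the classical theory for $\zeta=0$, see [Br1, Br2]. For $u_0\in L^2$ and $\lambda>0$, the problem
$$u-\lambda\Delta\eta=u_0,\qquad \eta\in\beta(u),\quad\eta\in H^2\cap H^1_0, \tag{2.4}$$
has a unique solution, and $\|u\|_q\le\|u_0\|_q$ for $2\le q\le\infty$. As $\lambda\to0$, the implicit Euler iterates converge in $C([0,T];H)$ to the solution $u(t)=T_tu_0$. The corresponding functions $\eta$ converge weakly in $L^2(0,T;H^1_0)$. The semigroup $T_t$ extends nonexpansively to $H$ and fixes every point of
$$\mathcal P=\{p\in L^\infty: r_-\le p\le r_+\},$$
which is a compact subset of $H$.

**Lemma 2.2.** *Let $u_0,\tilde u_0\in L^2$, $f\in L^\infty$ and $k\ge0$. The following statements hold, as do their mirror images for lower bounds.*

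(a) *If $u_0\ge\tilde u_0$, the unforced solutions satisfy $u\ge\tilde u$ and $\eta\ge\tilde\eta$.*

(b) *If $Gu_0\le G\tilde u_0+k$, then $GT_tu_0\le GT_t\tilde u_0+k$.*

(c) *If $f\ge R$ and $Gu_0\le Gf+k$, then $GT_tu_0\le Gf+(k-c_0t)^+$.*

(d) *If $f\ge r_-$ and $Gu_0\le Gf$, then $GT_tu_0\le Gf$.*

*Proof.* It suffices to treat one step of (2.4), with $t$ replaced by $\lambda$.

For (a), testing the difference of the equations with $(\tilde\eta-\eta)^+$ gives $\eta\ge\tilde\eta$. Where $\eta>\tilde\eta$, we have $u\ge\tilde u$ by monotonicity. Where $\eta=\tilde\eta$, the Laplacians agree a.e., so $u-\tilde u=u_0-\tilde u_0\ge0$.

For the other claims, use $Gu+\lambda\eta=Gu_0$. In (c), put $k'=(k-c_0\lambda)^+$. On $\{Gu>Gf+k'\}$ we have $\eta<c_0$, hence $u<R\le f$. Testing $-\Delta(Gu-Gf)=u-f$ with $(Gu-Gf-k')^+\in H^1_0$ shows that this set is null. The same test proves (b) and (d). In (b), the exceptional set has $\eta<\tilde\eta$, hence $u\le\tilde u$. In (d), it has $\eta<0$, hence $u\le r_-\le f$. ∎

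### 2.2. Feller semigroups and invariant measures

If $\zeta$ is a step function of time, the solution is obtained by alternating $T_t$ with translations. By (2.3), the map $(u_0,\zeta)\mapsto y$ extends continuously to $H\times L^2(0,T;L^2)$. For continuous $\zeta$ we set $S^\zeta_tu_0=y(t)+\zeta(t)$, and we define
$$X^u_t=S_t^{BW}u.$$
By (2.3), every solution in the sense of Definition 2.1 agrees with this one. This applies in particular to the variational solutions of [GT].

Approximation by step paths shows that $S^\zeta_t$ has the cocycle property and is nonexpansive on $H$. It also preserves both orders $u\le\tilde u$ and $Gu\le G\tilde u$. Thus $\{P_t\}$ is a Markovian Feller semigroup. Since $T_t$ does not increase the $L^2$-norm and $W$ has independent centered increments, the same approximation gives
$$\mathbb E\|X_t^u\|_2^2\le\|u\|_2^2+t\|B\|_{\mathrm{HS}}^2. \tag{2.5}$$

Let $g$ be in the range of $B$. By the Cameron–Martin theorem, $BW$ lies with positive probability in any $L^2(0,T;L^2)$-neighborhood of $h(t)g$, for every $h\in L^2(0,T)$. Under (B2), the same holds for neighborhoods in $C([0,T];L^\infty)$ if $h$ is continuous and $h(0)=0$.

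### 2.3. Discussion of the assumptions

The Zhang graph satisfies (C3) with $R=2$ and $\kappa=\frac12$. The Stefan graph satisfies it with $R=2L$ and $\kappa=\frac12(a_+\wedge a_-)$. The BTW graph satisfies (C4).

Condition (B2) holds if $\sum_k\|Be_k\|_\infty<\infty$ for an orthonormal basis $(e_k)$ of $U$. The condition $Gg\ne0$ a.e. holds if $g\ne0$ a.e., and also if $g$ is nonnegative and nonzero.

## 3. Stability

This section is deterministic. Given $g\in L^2$, a *$g$-control* is a finite composition of maps $T_t$ and translations $u\mapsto u+sg$, $s\in\mathbb R$. It is the solution map of a step path $h(t)g$. We say that $g$ *contracts* a set $\mathcal B\subset H$ if $g$-controls map $\mathcal B$ to sets of arbitrarily small diameter. Put
$$\mathcal B_K=\{u:\|u\|_H\le K\},\qquad \mathcal B_K^\infty=\{u\in\mathcal B_K:\|Gu\|_\infty\le K\}.$$
Smoothing by the heat semigroup shows that bounded functions are dense in both sets. It is therefore enough to prove estimates for bounded initial data.

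### 3.1. Graphs of linear growth

The first lemma takes the place of [SST, Lemmas 3.1 and 3.2]. The set on which the reciprocal slope is uncontrolled enters only through its measure.

**Lemma 3.1.** *Assume (C3). If $u,\tilde u\in L^2$, $\eta\in\beta(u)$ and $\tilde\eta\in\beta(\tilde u)$, then*
$$\|u-\tilde u\|_H^2\le C\int_{\mathcal O}(\eta-\tilde\eta)(u-\tilde u)\,dx+C\,\big|\{|u|<R\}\big|.$$

*Proof.* Let $z=u-\tilde u$. Where $|u|\vee|\tilde u|\ge R$, the reciprocal slope is at most $\kappa^{-1}$, so $z^2\le\kappa^{-1}(\eta-\tilde\eta)z$. Elsewhere $z^2\le4R^2$. Integrate and use $\|z\|_H\le C\|z\|_2$. ∎

At large amplitude, $\beta$ looks like $\beta_\infty(r)=a_+r^+-a_-r^-$. We study the zero sets of the corresponding flow by the Dirichlet quotient method, see [FS, BB].

We need the following unique continuation theorem [dFG]: if $\theta\in H^1_0(\mathcal O)$ solves $-\Delta\theta=q\theta$ with $q\in L^\infty$ and vanishes on a set of positive measure, then $\theta=0$.

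**Lemma 3.2.** *Let $v$ be the unforced solution for $\beta_\infty$ with $v(0)=g\in L^2\setminus\{0\}$. For every $\delta>0$, the set of times $t$ with $|\{v(t)=0\}|>\delta$ has finite measure.*

*Proof.* The equation is the gradient flow in $H$ of $J(v)=\frac12\int\beta_\infty(v)v\,dx$. While $v\neq0$, put $Q=2J(v)/\|v\|_H^2$ and $e=v/\|v\|_H$. The chain rule [Br2, Lemma 3.3] gives
$$\frac d{dt}\|v\|_H^2=-2Q\|v\|_H^2,\qquad \frac d{dt}J(v)=-\|\partial_tv\|_H^2,$$
and hence
$$Q'=-2\|\Delta\beta_\infty(e)+Qe\|_H^2.$$
Thus $Q\le Q(0)$, the solution is nonzero at all times, and the last squared norm is integrable on $(0,\infty)$.

If the claim fails, there are times $t_n$ with $|\{e(t_n)=0\}|>\delta$ along which this norm tends to zero. Then $\theta_n=\beta_\infty(e(t_n))$ is bounded in $H_0^1$. Along a subsequence, $Q(t_n)\to Q_*$, $\theta_n\to\theta$ in $L^2$, and $e(t_n)\to e_*=\beta_\infty^{-1}(\theta)$ in $L^2$.

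The limits satisfy $\|e_*\|_H=1$ and $-\Delta\theta=Q_*e_*$, with $|e_*|\le C|\theta|$. Unique continuation gives $e_*\ne0$ a.e. Convergence in measure then forces $|\{e(t_n)=0\}|\to0$, a contradiction. ∎

**Proposition 3.3.** *Under (C3), every $g\in L^2\setminus\{0\}$ contracts $\mathcal B_K$ for every $K$.*

*Proof.* Let $u,\tilde u$ be the unforced solutions starting from $u_0+Mg$ and $\tilde u_0+Mg$, where $u_0,\tilde u_0\in\mathcal B_K\cap L^2$. By (2.1), Lemma 3.1 and Gronwall's lemma,
$$\|u(T)-\tilde u(T)\|_H^2\le4K^2e^{-cT}+C\int_0^Te^{-c(T-t)}\big|\{|u(t)|<R\}\big|\,dt. \tag{3.1}$$

Put $u^M=u/M$ and $\eta^M=\eta/M$, and let $v$ be as in Lemma 3.2. For every $\delta>0$ we have $|\eta^M-\beta_\infty(u^M)|\le\delta|u^M|+C_\delta/M$. With $a=a_+\wedge a_-$, identity (2.1) gives
$$\frac12\frac d{dt}\|u^M-v\|_H^2+a\|u^M-v\|_2^2\le\big(\delta\|u^M\|_2+C_\delta/M\big)\|u^M-v\|_2 .$$
Since $\|u^M(0)-g\|_H\le K/M$, it follows that $u^M\to v$ in $L^2(0,T;L^2)$ as $M\to\infty$, uniformly in $u_0$. For $M\ge R/\delta$,
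$$\big|\{|u(t)|<R\}\big|\le\big|\{|v(t)|<2\delta\}\big|+\delta^{-2}\|u^M(t)-v(t)\|_2^2 .$$

Let $M\to\infty$ and then $\delta\to0$. The upper limit of the right-hand side of (3.1), taken uniformly in the initial data, is at most
$$4K^2e^{-cT}+C\int_0^Te^{-c(T-t)}\big|\{v(t)=0\}\big|\,dt.$$
By Lemma 3.2, this tends to zero as $T\to\infty$. ∎

### 3.2. Bounded and general graphs

The embedding $L^1\subset H$ fails for $d\ge2$. We replace it by Hölder's inequality in the form
$$\|z\|_H^2\le\|Gz\|_\infty\|z\|_1 . \tag{3.2}$$

**Lemma 3.4.** *As $t\to\infty$, $\operatorname{dist}_H(T_tu_0,\mathcal P)\to0$ uniformly in $u_0\in\mathcal B_K^\infty$. For bounded $u_0$, we also have $\liminf_{t\to\infty}\operatorname{dist}_{L^1}(T_tu_0,\mathcal P)=0$.*

*Proof.* For $\varepsilon>0$ and $\eta\in\beta(r)$, we have $\operatorname{dist}(r,[r_-,r_+])\le\varepsilon+C_\varepsilon\eta r$. By (2.1), $\int_0^\infty\!\int\eta u\,dx\,dt\le K^2/2$. Hence there are $s\in[t/2,t]$ and $p\in\mathcal P$ with
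$$\|u(s)-p\|_1\le\varepsilon|\mathcal O|+C_\varepsilon K^2/t.$$
This proves the second claim.

Lemma 2.2 (b) gives $\|G(u(s)-p)\|_\infty\le K+C$. Now apply (3.2), and note that $\|u(t)-p\|_H\le\|u(s)-p\|_H$. ∎

At large amplitude, a bounded graph looks like $\sigma=\partial j$, where
$$j(r)=b_+r^++b_-r^-,\qquad b_+=\sup\beta,\quad b_-=-\inf\beta.$$
We need a unique continuation property for this flow. The monotonicity (3.3) below is related to the obstacle problem description in [BCNO].

**Lemma 3.5.** *Let $(v,\theta)$ be the unforced solution for $\sigma$ with $v(0)=g\in L^\infty$. Suppose that $|A|>0$ and that $Gv(t)=0$ a.e. on $A$ for every $t\ge0$. Then $g=0$.*

*Proof.* Consider one step of (2.4) for $\sigma$. Where $\theta\in\{b_+,-b_-\}$, we have $\Delta\theta=0$ a.e., so the datum is unchanged. Elsewhere the new value is zero. The Euler iterates are therefore $g1_{E_n}$ with decreasing sets $E_n$. Passing to weak limits, we obtain $|v(t)|\le|g|$ and
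$$0\le v(t)\operatorname{sgn}g\le v(s)\operatorname{sgn}g,\qquad s\le t. \tag{3.3}$$

For a.e. $x$ with $v(t,x)\ne0$, the function $\theta(\cdot,x)$ is thus a.e. constant on $[0,t]$, with value $b_+$ or $-b_-$. Writing $V=Gv$ and $b=b_+\wedge b_-$, we get
$$|V(t)-V(s)|\ge b(t-s)\quad\text{a.e. on }\{v(t)\ne0\}. \tag{3.4}$$
By elliptic regularity, $V(t)$ is bounded in $C^{1,1/2}(\overline{\mathcal O})$ uniformly in $t$.

Let $D\subset\mathcal O$ be a ball of radius $\varrho$. Suppose that for all $t\ge s$, the function $V(t)$ vanishes on a subset of $D$ of positive measure, and that $V(t)$ and $\nabla V(t)$ vanish at the center of $D$. Then $|V(t)|\le C\varrho^{3/2}$ in $D$ for $t\ge s$. By (3.4), $v(t)=0$ in $D$ for $t\ge s+C'\varrho^{3/2}$. At these times $V(t)$ is harmonic in $D$, so it vanishes throughout $D$.

This applies with $s=0$ to a small ball centered at a density point $x_0$ of $A$. Join $x_0$ to any $x\in\mathcal O$ by a polygonal path in $\mathcal O$. For small $\varrho$, cover the path by $O(\varrho^{-1})$ balls of radius $\varrho$, each containing the center of the next. Iterating the previous paragraph gives $V(t,x)=0$ for $t\ge C_x\varrho^{1/2}$. Letting $\varrho\to0$, we find $v(t)=0$ for all $t>0$. Hence $g=0$. ∎

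**Proposition 3.6.** *Let $g\in L^\infty$. Then $g$ contracts $\mathcal B^\infty_K$ for every $K$ in each of the following cases:*

(a) $r_-=r_+$;

(b) $Gg\ne0$ *a.e.*;

(c) *(C4) holds and $g\neq0$.*

*Proof.* By Lemma 3.4 and nonexpansiveness, it suffices to contract $\mathcal P$. This settles (a).

For a $g$-control $F$ and $p,p'\in\mathcal P$, Lemma 2.2 (a) gives $|Fp-Fp'|\le Fr_+-Fr_-$. The kernel of $G$ is positive, so $\|Fp-Fp'\|_H\le\|Fr_+-Fr_-\|_H$. Let $\mathcal K$ be the closure in $H\times H$ of the set of all pairs $(Fr_+,Fr_-)$. We have to show that $\mathcal K$ meets the diagonal.

*Step 1: an extremal pair.* The set $\mathcal K$ is invariant under $g$-controls, and $\mathcal K\cap\mathcal P^2$ is compact and nonempty. Choose $(p,\tilde p)\in\mathcal K\cap\mathcal P^2$ minimizing $\int G(p-\tilde p)\,dx$. Put $z=p-\tilde p\ge0$ and $A=\{z>0\}$. We suppose that $|A|>0$ and derive a contradiction.

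For $M\in\mathbb R$, let $(u,\eta)$ and $(\tilde u,\tilde\eta)$ be the unforced solutions starting from $p+Mg$ and $\tilde p+Mg$. Then $\eta\ge\tilde\eta$ and
$$G(u(t)-\tilde u(t))=Gz-\int_0^t(\eta-\tilde\eta)\,ds .$$
By Lemma 3.4, $(u(t),\tilde u(t))$ has a limit point in $\mathcal K\cap\mathcal P^2$ as $t\to\infty$. Minimality forces $\eta=\tilde\eta$, and so $u(t)-\tilde u(t)=z$ for all $t$.

*Step 2: nothing moves on $A$.* On $A$ we have $\eta\in\beta(u)\cap\beta(u-z)$. Thus $\eta$ takes values there in the countable set of levels at which $\beta^{-1}$ is multivalued. Since $\eta\in L^2(0,T;H_0^1)$, it follows that $\nabla\eta=0$ a.e. on $(0,T)\times A$.

The function $w=\int_0^t\eta\,ds=G(u(0)-u(t))$ belongs to $H^2$, and $\nabla w=0$ a.e. on $A$. Hence $\Delta w=0$ a.e. on $A$, that is, $u(t)=p+Mg$ on $A$.

The second part of Lemma 3.4 now gives $p+Mg\in[r_-,r_+]$ a.e. on $A$. As $M$ is arbitrary, $g=0$ a.e. on $A$. Consequently $\eta\in\beta(p)\cap\beta(\tilde p)$ on $A$. This intersection is $\{0\}$, because $r_-\le\tilde p<p\le r_+$. Therefore
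$$Gu(t)=Gp+M\,Gg\quad\text{a.e. on }A. \tag{3.5}$$

As $t\to\infty$, the left-hand side approaches $G\mathcal P$ in $L^2$. This set is bounded independently of $M$, so $Gg=0$ a.e. on $A$. In case (b) this is the desired contradiction.

*Step 3: large amplitude.* In case (c), let $M\to+\infty$ and put $u^M(t)=u(Mt)/M$ and $\eta^M(t)=\eta(Mt)$. Let $(v,\theta)$ be as in Lemma 3.5. Since $\theta u^M\le j(u^M)$ and $\eta^Mv\le j(v)=\theta v$, we have for every $\delta>0$
$$-(\eta^M-\theta)(u^M-v)\le j(u^M)-\eta^Mu^M\le\delta|u^M|+C_\delta/M .$$
The functions $u^M$ are uniformly bounded and $u^M(0)\to g$. By (2.1), $u^M(t)\to v(t)$ in $H$.

Dividing (3.5) by $M$ gives $Gv(t)=0$ a.e. on $A$ for all $t$. Lemma 3.5 yields $g=0$, a contradiction. ∎

## 4. Moment estimates

We work in one of two settings, with a parameter $\Lambda\ge1$ to be chosen below.

- Under (C3), let $\mathcal W(u)=\|u\|_H$, and measure the noise in $L^2$.
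- Under (B2), let $\mathcal W(u)=\|Gu\|_\infty\vee\Lambda^{-1}\|u\|_H$, and measure the noise in $L^\infty$.

In both cases $\mathcal W$ is lower semicontinuous on $H$ and finite on a dense set.

**Lemma 4.1.** *Let $\zeta$ be a continuous or step path with $\zeta(0)=0$, and let $N=\sup_{s\le t}\|\zeta(s)\|$. There are $c_1,C>0$, independent of $t$ and $\Lambda$, such that*
$$\mathcal W(S^\zeta_tu_0)\le(\mathcal W(u_0)-c_1t)^++C\big(1+N+\Lambda^{-2}N^2\big). \tag{4.1}$$

*Proof.* By approximation, we may take $u_0$ bounded and $\zeta$ a step path. Put $K=\mathcal W(u_0)$.

Under (C3), $\eta u\ge cu^2-C$. Then (2.2) gives $\|u(t)\|_H\le e^{-ct}K+C(1+N)$. This implies (4.1), since $e^{-ct}K\le(K-t)^++C$.

In the second setting, $y=u-\zeta$ is unchanged at the jumps of $\zeta$. Between jumps, apply Lemma 2.2 (c) with $f=R+N+\zeta$, and its mirror image with $f=-R-N+\zeta$. This gives
$$|Gy(s)|\le(K-c_0s)^++(R+N)\varphi,\qquad s\le t. \tag{4.2}$$
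With $c_1=c_0/4$, we obtain $\|Gy(s)\|_\infty\le m(s):=(K-c_1s)^++C(1+N)$.

Let $q=\|y\|_H$. From $\eta u\ge c_0(|u|-R)$, (2.2) and (3.2), we get an inequality with the state-dependent rate $c_0/m$:
$$2qq'\le-\frac{c_0}{m}\,q^2+C_1(1+N)^2 .$$
Set $\bar q=\Lambda m+C_1(1+N)^2/(c_0\Lambda)$. Whenever $q\ge\bar q$, we have $c_0q^2/m\ge2C_1(1+N)^2$, and hence
$$q'\le-\frac{c_0q}{4m}\le-c_1\Lambda\le\bar q'.$$
Since $q(0)\le\bar q(0)$, it follows that $q\le\bar q$. Adding $\zeta(t)$ to $y(t)$ proves (4.1). ∎

For $\tau>0$, put
$$N_n=\sup_{s\le\tau}\|BW_{n\tau+s}-BW_{n\tau}\|,\qquad \Xi_n=C\big(1+N_n+\Lambda^{-2}N_n^2\big).$$
The $\Xi_n$ are i.i.d., and $\mathbb EN_n^2$ is proportional to $\tau$. We fix first $\Lambda$ and then $\tau$ so large that $\mathbb E\,\Xi_n<c_1\tau$. Define
$$w_0=K,\qquad w_{n+1}=(w_n-c_1\tau)^++\Xi_n.$$
By Lemma 4.1, simultaneously for all $u$ with $\mathcal W(u)\le K$,
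$$\mathcal W(X^u_{n\tau})\le w_n,\qquad \sup_{n\tau\le t\le(n+1)\tau}\mathcal W(X^u_t)\le w_n+\Xi_n . \tag{4.3}$$

By Fernique's theorem, we may fix $\theta>0$ with $\gamma:=\mathbb Ee^{\theta(\Xi_n-c_1\tau)}<1$. Then
$$\mathbb E\big[e^{\theta w_{n+1}}\mid\mathcal F_{n\tau}\big]\le\gamma e^{\theta w_n}+C,\qquad \mathbb Ee^{\theta\mathcal W(X^u_t)}\le C\big(1+e^{-ct}e^{\theta\mathcal W(u)}\big). \tag{4.4}$$

**Theorem 4.2.** *Suppose that some $g$ in the range of $B$ contracts $\{\mathcal W\le K\}$ for every $K$. Then there is a unique invariant probability measure $\mu$, it satisfies $\int e^{\theta\mathcal W}d\mu<\infty$, and both convergence statements of Theorem 1.2 (i) hold.*

*Proof.* Let $D_t(K)$ be the diameter of $\{X^u_t:\mathcal W(u)\le K\}$. It is nonincreasing in $t$; call its limit $D_\infty(K)$.

Fix $\varepsilon,K'>0$ and choose a $g$-control that maps $\{\mathcal W\le K'\}$ to a set of diameter less than $\varepsilon/2$. By (2.3), every path sufficiently close in $L^2(0,T;L^2)$ to the corresponding step path gives diameter less than $\varepsilon$. The noise produces such a path with some probability $\alpha>0$. By (4.3),
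$$\mathbb P\big(D_\infty(K)\le\varepsilon\mid\mathcal F_{n\tau}\big)\ge\alpha\quad\text{on }\{w_n\le K'\}.$$
Lévy's zero–one law shows that $D_\infty(K)\le\varepsilon$ a.s. on the event that $w_n\le K'$ infinitely often. By (4.4) and Fatou's lemma, $\liminf_n w_n<\infty$ a.s. Hence $D_\infty(K)=0$ a.s. Density and nonexpansiveness now give $\|X^u_t-X_t^v\|_H\to0$ a.s. for all $u,v\in H$.

Let $\mathsf d$ be the Wasserstein distance for the metric $\|u-v\|_H\wedge1$. The Markov property gives
$$\mathsf d(P^*_{t+s}\delta_0,P_t^*\delta_0)\le\mathbb P\big(\mathcal W(X_s^0)>K\big)+\mathbb E\big[D_t(K)\wedge1\big].$$
By (4.4), the first term is small for large $K$, uniformly in $s$. So $P_t^*\delta_0$ is Cauchy and converges to a probability measure $\mu$.

This measure is invariant by the Feller property. Its moment bound follows from (4.4) and lower semicontinuity. Finally, the convergence of solutions to each other implies $P_t^*\nu\to\mu$ for every $\nu$, which gives uniqueness. ∎

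*Proof of Theorem 1.2 (i) and (ii).* Part (ii) follows from Theorem 4.2 and Proposition 3.6 (a), (b).

For (i) with $B\ne0$, choose a nonzero $g$ in the range of $B$. Apply Theorem 4.2 with Proposition 3.3 under (C3), or with Proposition 3.6 (c) under (C4) and (B2). If $B=0$ and $r_-=r_+$, part (ii) applies. If $B=0$ and $r_-<r_+$, every Dirac measure $\delta_p$, $p\in\mathcal P$, is invariant. ∎

## 5. Decay estimate and examples

To obtain a rate, we let two independent solutions exchange their order. This idea goes back to [BL], and was developed for SPDEs in [BS]. We apply it to the order of the potentials $Gu$. The width of the plateau absorbs the fluctuations of the noise up to the boundary.

We use the second setting of Section 4 and write $\ell(u)=\int Gu\,dx$.

**Theorem 5.1.** *Under the assumptions of Theorem 1.2 (iii), there are $C,\lambda>0$ such that*
$$\mathbb E\|G(X^u_t-X^v_t)\|_1\le Ce^{\theta(\mathcal W(u)+\mathcal W(v))}e^{-\lambda t},\qquad u,v\in H,\ t\ge0.$$

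*Proof.* Hopf's lemma gives $Gg\ge c_g\varphi$ for some $c_g>0$. Let $\delta=(r_+-r_-)/4$, and let $r_0$ be the midpoint of the plateau.

*Step 1: exchange of order.* Suppose that $\mathcal W(u_0)\le K_0$, and fix $T\ge K_0/c_0$ such that $T+1$ is a multiple of $\tau$. Let $h$ vanish on $[0,T]$ and increase linearly to $M$ on $[T,T+1]$. Consider a path $\zeta=\xi+hg$ with $\sup_t\|\xi(t)\|_\infty\le\delta$. As before, we approximate $\xi$ and $h$ by step paths.

By (4.2), $G(u-\xi)\ge-(R+\delta)\varphi$ at time $T$. An inequality $G(u-\xi)\ge k\varphi$ with $k\le r_+-\delta$ is preserved between jumps, by the mirror image of Lemma 2.2 (d) with $f=k+\xi$. Jumps of $\xi$ do not affect it. A jump of $h$ by $s$ improves $k$ to $(k+c_gs)\wedge(r_+-\delta)$. For large $M$ we conclude that
$$Gu(T+1)\ge(r_+-2\delta)\varphi=r_0\varphi.$$
Replacing $h$ by $-h$ gives $Gu(T+1)\le r_0\varphi$. Both sets of paths have positive probability, and they do not depend on $u_0$.

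*Step 2: coupling.* Define $u^\pm\in H$ by $Gu^+=Gu\vee Gv$ and $Gu^-=Gu\wedge Gv$. Then $\mathcal W(u^\pm)\le K:=\mathcal W(u)+\mathcal W(v)$.

Run solutions $Y^\pm$ from $u^\pm$ with independent noises until the first time $\varsigma\in\tau\mathbb N$ at which $GY^+\le GY^-$. Use a common noise afterwards.

By the drift condition in (4.4), the return times of the pair to $\{\mathcal W\le K_0\}^2$ have exponential moments for large $K_0$, see [MT, Chapter 15]. By Step 1, after each return the order is exchanged within time $T+1$ with probability bounded below. Hence, for some $\lambda>0$,
$$\mathbb P(\varsigma>t)\le Ce^{\theta K-2\lambda t}.$$

On $\{\varsigma\le t\}$ we have $\ell(Y_t^+)\le\ell(Y_t^-)$. Order preservation, the Cauchy–Schwarz inequality and (4.4) now give
$$\begin{aligned}\mathbb E\|G(X^u_t-X^v_t)\|_1&\le\mathbb E\,\ell(X_t^{u^+})-\mathbb E\,\ell(X_t^{u^-})\\&\le\mathbb E\big[(|\ell(Y_t^+)|+|\ell(Y_t^-)|)1_{\{\varsigma>t\}}\big]\le Ce^{\theta K-\lambda t}.\qquad∎\end{aligned}$$

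*Proof of Theor 1.2 (iii).* The measure $\mu$ exists by part (ii). With $\alpha=2/(d+4)$, the Gagliardo–Nirenberg inequality and elliptic regularity give $\|z\|_H\le C\|Gz\|_1^\alpha\|z\|_2^{1-\alpha}$. By Theorem 5.1, (2.5) and Hölder's inequality,
$$\mathbb E\|X_t^u-X_t^v\|_H\le Ce^{\alpha\theta(\mathcal W(u)+\mathcal W(v))}\big(1+t+\|u\|_2+\|v\|_2\big)e^{-\alpha\lambda t}.$$

Let $u\in L^\infty$ and integrate in $v$ against $P_1^*\delta_u$. The integral is finite by (4.4) and (2.5), since $2\alpha<1$. Thus
$$|P_{t+1}f(u)-P_tf(u)|\le C(u)\operatorname{Lip}(f)e^{-\alpha\lambda t/2}.$$
Summing over $t,t+1,\dots$ completes the proof. ∎

### 5.1. Sandpile models and the Stefan problem

By Section 2.3, the Zhang model and the Stefan problem are uniquely ergodic exactly when $B\ne0$, for any $d$ and any noise satisfying (B1). The same holds for the BTW model under (B2). All three mix exponentially when driven by one Brownian motion whose profile is the indicator function of an arbitrarily small ball.

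### 5.2. Fast diffusion

Under (B2), Theorem 1.2 (ii) gives a unique, mixing invariant measure for every $m\in[0,1)$ and every $d$. This includes sign fast diffusion, $m=0$.

### 5.3. Logarithmically slow mixing

Let $\mathcal O$ be the unit disc, with polar coordinates $(r,\vartheta)$, and let $\beta$ be the Zhang or the BTW graph. Take $BW=g\,b$, where $b$ is a real Brownian motion and
$$g=-\Delta\big(\psi(r)\cos4\vartheta\big),\qquad 0\ne\psi\in C_c^\infty\big((\tfrac12,1)\big).$$
Theorem 1.2 (i) applies. Let $\mathbf 1$ denote the constant initial datum.

**Proposition 5.2.** *The bounded Lipschitz function $f=|\ell|\wedge1$ satisfies $\int f\,d\mu=0$ and $P_tf(\mathbf 1)\ge c(\log t)^{-2}$ for all large $t$.*

*Proof.* Like $g$, the solution $X^0$ is odd under reflection in each of the lines $\vartheta=\pi/8+n\pi/4$. Hence $\ell(X^0_t)=0$, and so $\int f\,d\mu=0$.

By (4.3), (4.4) and a union bound, with probability at least $\frac12$ we have $\|GX^0_s\|_\infty\le K:=C\log t$ for all $s\le t$. On the same event, this bound holds for the step approximations $u$ on the grids $(\tau/n)\mathbb N$. By Lemma 2.2 (b), it also holds for their Euler iterates. We work on this event.

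Let $\Sigma=\{r<\frac12,\ |\vartheta|<\pi/8\}$. Choose a smooth $\chi$ with values in $[0,1]$ that vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. Put
$$\Psi=C'K\,\chi(r/\varrho)\,r^3\cos3\vartheta,\qquad \varrho=c'/K.$$
The function $r^3\cos3\vartheta$ is harmonic, and $\cos3\vartheta\ge\cos(3\pi/8)>0$ in $\Sigma$. We may therefore choose $C'$ and then $c'$ so that $\Psi\ge K$ on the arc of $\partial\Sigma$ and $|\Delta\Psi|\le1$.

On the straight sides of $\Sigma$ we have $Gu=0$. The jumps of the noise do not change $Gu$ in $\Sigma$. The proof of Lemma 2.2 (d), carried out in $\Sigma$ with $-\Delta\Psi$ in place of $f$, therefore gives $|Gu|\le\Psi$ in $\Sigma$ up to time $t$.

By symmetry, $Gu=0$ on the disc $D=\{r<\varrho\}$, and so $u=\eta=0$ there. Since $0\in\beta(1)$, the pair $(u+1_D,\eta)$ is the solution starting from $1_D$. Passing to the limit and using comparison, we obtain $X_t^{\mathbf 1}\ge X^0_t+1_D$. Consequently
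$$\ell(X_t^{\mathbf 1})\ge\int_D\varphi\,dx\ge c\varrho^2,$$
which proves the claim. ∎
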